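# Fluctuation-induced first-order transition and phase diagram of spin-1 condensate with quadrupole degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetic phase diagram of a weakly interacting gas of spin-1 atoms with finite-range spin and quadrupole interactions beyond the mean-field approximation. For the full many-body Hamiltonian in the thermodynamic limit, at any fixed temperature, we prove a two-term weak-coupling expansion of the grand thermodynamic potential. The second term selects the phase near the line on which all magnetic states have the same mean-field energy. We show that this term is strictly concave in the squared magnetization, unless the interaction is SU(3) symmetric at all distances. Consequently, in the weak-coupling limit the paramagnetic–ferromagnetic transition, which is continuous in mean-field theory, is of first order in an explicit interval of couplings. For moderate spin-dependent interactions we find the whole diagram, with a first-order line ending at a tricritical point. The zero-field phase boundary is obtained in closed form, and heating can drive the quadrupolar phase into the ferromagnetic one.

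## 1. Introduction

In ultracold gases of spin-1 atoms, superfluidity coexists with competing dipolar and quadrupolar magnetic orders [1–3]. For a contact interaction the phase diagram is fixed by two scattering lengths. Where they coincide, the Hamiltonian is SU(3) symmetric, and this symmetry pins the boundary between the ferromagnetic and quadrupolar (polar) states [4]. An enlarged symmetry of this kind also excludes metastable states at the boundary [5].

A finite-range interaction has more structure. Bulakhov, Peletminskii, Peletminskii and Slyusarenko [6] described it by a spin-independent potential $U$, a spin potential $J$ and a quadrupole potential $K$. They found ferromagnetic (F), quadrupolar (Q) and paramagnetic (P) condensates, computed their spectra and constructed a phase diagram. A quadratic Zeeman term was added in Ref. [7]. Both diagrams come from the $c$-number part of the thermodynamic potential. This part involves the potentials only at zero momentum, so it cannot distinguish a finite-range interaction from a contact one. When the integrals of $J$ and $K$ are equal and the field vanishes, it selects no state at all, although the Hamiltonian in general has only SU(2) symmetry there.

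Fluctuations are known to matter in similar situations. Their energy in spinor condensates with contact interaction was computed in Ref. [8], and they lift the degeneracy of spin-2 nematic states [9]. Uchino [10] argued that they make the transition between the polar and broken-axisymmetry states discontinuous. The mechanism closest to ours is that of Naidon and Petrov [11], who showed that the Lee–Huang–Yang term selects the phases of a binary mixture near the miscibility threshold. These works use the Bogoliubov approximation without error bounds. That approximation has been proved for gases in a fixed volume [12,13]. In the thermodynamic limit it has been proved for spinless gases at high density [14] and at low density [15–17], and for dilute mixtures [18]. To our knowledge, these thermodynamic results cover neither spin-exchange interactions nor a degenerate family of inequivalent condensates.

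Here we treat the Hamiltonian of Ref. [6] with controlled errors. We prove that the Bogoliubov free energy, minimized over the degenerate condensates, is the exact first correction to the grand potential. We then evaluate it and obtain a first-order line and a tricritical point that are absent from the diagrams of Refs. [6,7].

The paper is organized as follows. Sec. 2 specifies the Hamiltonian and the stability conditions. In Sec. 3 we state the expansion of the grand potential. Sec. 4 deals with the excitations and their free energy, and Sec. 5 with the phase diagram. Sec. 6 is a summary. The many-body estimates are proved in the appendices.

## 2. Hamiltonian with spin and quadrupole degrees of freedom

We use units in which $\hbar$, $k_B$, twice the atomic mass and the interaction range are equal to one. The atoms move in a periodic cube of volume $\mathcal V$ and interact through

$$V(x)=U(x)+J(x)\,\mathbf S_1\cdot\mathbf S_2+K(x)\,q^b_1q^b_2\equiv\sum_{a=0}^8v_a(x)\,t^a\otimes t^a. \tag{1}$$

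Here $(S^i)_{kl}=-i\varepsilon_{ikl}$, the $q^b$ are the five real Gell-Mann matrices, and $t^0=1$. The functions $U,J,K$ are real, continuous and radial, and vanish for $|x|\ge1$. A hat denotes the Fourier transform. For any Hermitian $3\times3$ matrix $\sigma$,

$$\sum_{a=1}^8({\rm tr}\,t^a\sigma)^2=2\,{\rm tr}\,\sigma^2-\tfrac23({\rm tr}\,\sigma)^2. \tag{2}$$

Fix a continuous radial function $\chi\ge0$ supported in $|x|\le1/2$ with $\int\chi=1$, and put $w=\chi*\chi$. The grand canonical Hamiltonian is

$$\mathcal H=\sum_i\left[-\Delta_i-\mu-(h+\lambda\eta)S^z_i\right]+\lambda\sum_{i<j}\left[V(x_i-x_j)+\lambda c\,w(x_i-x_j)\,\mathbf S_i\cdot\mathbf S_j\right]. \tag{3}$$

The coupling $\lambda>0$ is small. The density is of order $1/\lambda$ and the scattering lengths are of order $\lambda$, so $\lambda$ is proportional to the usual parameter $\sqrt{na^3}$. The healing length is comparable to the interaction range. The real parameters $\eta$ and $c$ shift the field and $\hat J(0)$ by amounts of order $\lambda$. They resolve the fine structure of the diagram.

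The mean-field energy of the field $\psi/\sqrt\lambda$ is $\mathcal E[\psi]/\lambda$ to leading order, where $\rho^a=\psi^*t^a\psi$ and

$$\mathcal E[\psi]=\int\left(|\nabla\psi|^2-\mu|\psi|^2-h\psi^*S^z\psi\right)+\frac12\sum_a\iint v_a(x-y)\rho^a(x)\rho^a(y).$$

For a constant $\psi=\xi\in\mathbb C^3$, Eq. (2) gives $\mathcal E=\mathcal Ve(\xi)$ with

$$e(\xi)=\tfrac12g_nn^2+\tfrac12g_s\mathbf s^2-hs^z-\mu n,\qquad g_n=\hat U(0)+\tfrac43\hat K(0),\quad g_s=\hat J(0)-\hat K(0). \tag{4}$$

Here $n=|\xi|^2$, and $\mathbf s=\xi^*\mathbf S\xi$ ranges over the ball $|\mathbf s|\le n$. Let $e_0$ be the minimum of $e$ and $\mathcal M$ the set of minimizers. We assume that the following two conditions hold for some $\epsilon\in(0,1]$.

**(A) Stability against collapse.** $V=\epsilon w+V'+V''$, where $V'$ and $V''$ have the form (1), $V'(x)\ge0$ as a matrix, and all $\hat v''_a\ge0$.

**(B) Stability of the uniform state.** There is $n_0>0$ such that, on all sufficiently large periodic cubes and for all $\psi$,

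$$\mathcal E[\psi]\ge\mathcal Ve_0+\epsilon\,\mathcal G[\psi],\qquad \mathcal G[\psi]=\int\left[|\nabla\psi|^2+(\chi*|\psi|^2-n_0)^2\right].$$

Condition (B) with $\epsilon=0$ just says that a uniform condensate minimizes the mean-field energy, as is assumed in Ref. [6]. In Appendix A we verify (A) and (B) for $U=u_0w$, $u_0>0$, $\mu>0$, in two cases:

1. $J$ and $K$ have any shape and sign, $h$ is arbitrary, and $|J|+|K|\le\delta w$ with $\delta=\delta(u_0,\mu,h,\chi)>0$ small.
2. $J$ and $K$ have any strength, $\hat J,\hat K\ge0$, $\hat J(0)=\hat K(0)=0$, and $h=0$.

## 3. Bogoliubov model and the exact thermodynamic potential

Replacing the zero-momentum operators by $\sqrt{\mathcal V/\lambda}\,\xi$ gives the quadratic Hamiltonian

$$\mathcal H^{(2)}(\xi)=\sum_{p\ne0}\left[a_p^\dagger A_pa_p+\tfrac12\left(a_p^\dagger B_pa^\dagger_{-p}+{\rm h.c.}\right)\right],$$

$$A_p=p^2-\mu-hS^z+\sum_a\left[\hat v_a(0)(\xi^*t^a\xi)\,t^a+\hat v_a(p)\,t^a\xi\xi^*t^a\right],\qquad B_p=\sum_a\hat v_a(p)(t^a\xi)(t^a\xi)^T.$$

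Let $\xi\in\mathcal M$. Expanding (B) to second order in $b\in\mathbb C^3$ for $\psi=\xi+b\cos(p\cdot x)$, we get

$$\mathcal Q_p(b)\equiv b^*A_pb+{\rm Re}\,b^*B_p\bar b\ge\epsilon p^2|b|^2. \tag{5}$$

Hence the three excitation energies satisfy $\omega_{pj}\ge\epsilon p^2$. Their free energy density is

$$F_T(\xi)=\int\frac{d^3p}{(2\pi)^3}\Big[\frac12\Big(\sum_j\omega_{pj}-{\rm tr}A_p\Big)+T\sum_j\ln\left(1-e^{-\omega_{pj}/T}\right)\Big]. \tag{6}$$

Let $\Omega=-T\ln{\rm Tr}\,e^{-\mathcal H/T}$. At $T=0$, let $\Omega$ be the lowest eigenvalue of $\mathcal H$. Put $e_1(\xi)=\frac12c\,\mathbf s^2-\eta s^z$.

**Theorem 1.** *Assume (A) and (B). For all fixed $T\ge0$, $c$ and $\eta$,*

$$\lim_{\lambda\to0}\ \limsup_{\mathcal V\to\infty}\ \Big|\frac\Omega{\mathcal V}-\frac{e_0}\lambda-\min_{\xi\in\mathcal M}\left[F_T(\xi)+e_1(\xi)\right]\Big|=0. \tag{7}$$

The proof is given in Appendix B. It is unchanged if $\eta S^z$ is replaced by any Hermitian matrix, for instance a quadratic Zeeman term.

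The potential $\Omega$ is concave in $\eta$ and $c$, so Eq. (7) can be differentiated wherever the minimum is differentiable. Thus, with the limits taken in the same order,

$$\frac\lambda{\mathcal V}\Big\langle\sum_iS_i^z\Big\rangle\to s^z,\qquad \frac{2\lambda^2}{\mathcal V}\Big\langle\sum_{i<j}w(x_i-x_j)\,\mathbf S_i\cdot\mathbf S_j\Big\rangle\to\mathbf s^2, \tag{8}$$

whenever the right-hand side is the same for all minimizers in Eq. (7). At $T=0$ the average may be taken in any ground state. Likewise $\lambda\langle N\rangle/\mathcal V\to n_0$. Therefore $m=|\mathbf s|/n_0$ is the limiting local magnetization per atom of the many-body system.

Unless $g_s=h=0$, Eq. (4) already fixes $m$. For $h\ge0$ we have $m=1$ if $g_sn_0\le h$, and $m=h/(g_sn_0)$ otherwise. This is the familiar contact diagram [3], with a continuous P–F transition. In particular, the Q state $\xi\propto(0,0,1)$ is never realized at $h\ne0$, in contrast with the diagrams of Ref. [6]. Indeed, one of its branches found there has energy $-|h|$ at $p=0$.

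It remains to study the degenerate line $g_s=h=0$.

## 4. Single-particle excitations and free energy of fluctuations

From now on $\hat J(0)=\hat K(0)$ and $h=0$. Rescaling $\lambda$ and $V$ by reciprocal factors, we set $n_0=1$. Then $\mathcal M$ is the unit sphere and $\mu=g_n>0$. Up to a phase and a rotation,

$$\xi=(\cos\varphi,\,i\sin\varphi,\,0),\qquad m=\sin2\varphi,\qquad\gamma=\cos2\varphi=\sqrt{1-m^2}.$$

We introduce

$$E_J=p^2+2[\hat J(p)-\hat J(0)],\qquad E_K=p^2+2[\hat K(p)-\hat K(0)],$$

$$E_U=p^2+2\hat U(p)+\tfrac83\hat K(p),\qquad d=\hat J(p)-\hat K(p)=\tfrac12(E_J-E_K).$$

Expand $b$ in the orthonormal basis $\xi$, $\partial_\varphi\xi$, $(0,0,1)$, with coefficients $b_k=x_k+iy_k$, $k=0,1,2$. The first variations of the density and spin are

$$\delta n=2x_0,\qquad\delta\mathbf s=2\,(-x_2\sin\varphi,\ -y_2\cos\varphi,\ mx_0+\gamma x_1).$$

By Eq. (2), the squared variations of all eight densities $\rho^1,\dots,\rho^8$ sum to $\frac{16}3x_0^2+4|b_1|^2+4|b_2|^2$. The terms of $A_p$ containing $\mu$ and $\hat v_a(0)$ add up to $-2\hat K(0)(1-\xi\xi^*)$. Writing $J=K+(J-K)$, we obtain

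$$\mathcal Q_p=E_Ux_0^2+p^2y_0^2+E_K\left(|b_1|^2+|b_2|^2\right)+2d\left[(mx_0+\gamma x_1)^2+x_2^2\sin^2\varphi+y_2^2\cos^2\varphi\right]. \tag{9}$$

This has the form $x\cdot Xx+y\cdot Yy$, and the $\omega_{pj}^2$ are the eigenvalues of $XY$. The trace ${\rm tr}A_p=\frac12{\rm tr}(X+Y)$ does not depend on $m$. The mode $k=2$ decouples:

$$\omega_{p2}^2=E_JE_K+m^2d^2. \tag{10}$$

In the remaining $2\times2$ block, $X$ is a diagonal matrix plus a matrix of rank one. Hence, for any $\nu$,

$$(\nu^2+\omega_{p0}^2)(\nu^2+\omega_{p1}^2)=\gamma^2(\nu^2+p^2E_U)(\nu^2+E_JE_K)+m^2\left[\nu^2+p^2(E_U+2d)\right](\nu^2+E_K^2). \tag{11}$$

At $m=0$ and $m=1$ these formulas give the Q and F spectra of Ref. [6]. The essential point is that both (10) and (11) are affine in $m^2$.

We now use the identity

$$T\ln\frac{\sinh(\omega/2T)}{\sinh(\omega'/2T)}=\frac T2\sum_{\nu\in2\pi T\mathbb Z}\ln\frac{\nu^2+\omega^2}{\nu^2+\omega'^2}.$$

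At $T=0$ the left-hand side is $(\omega-\omega')/2$, and $T\sum_\nu$ becomes $\int d\nu/2\pi$. It follows that $F_T(\xi)-F_T|_{m=0}=\Phi(m^2)$, where

$$\Phi(x)=\frac T2\sum_\nu\int\frac{d^3p}{(2\pi)^3}\left[\ln(1+x\tau_1)+\ln(1+x\tau_2)\right], \tag{12}$$

$$\tau_1=\frac{d^2}{\nu^2+E_JE_K},\qquad 1+\tau_2=\frac{\nu^2+p^2(E_U+2d)}{\nu^2+p^2E_U}\cdot\frac{\nu^2+E_K^2}{\nu^2+E_JE_K}.$$

Let us check convergence. Eq. (5) at $m=0$ and $m=1$ shows that $E_J$, $E_K$, $E_U$ and $E_U+2d$ are at least $\epsilon p^2$. Also $|d|,E_J,E_K\le Cp^2$, because $\hat J$ and $\hat K$ are even and have bounded second derivatives. Therefore $1+\tau_{1,2}$ lie between two positive constants. Moreover,

$$\tau_2=\frac{2d\left[\nu^2(p^2-E_K)+p^2E_K(E_K-E_U)\right]}{(\nu^2+p^2E_U)(\nu^2+E_JE_K)},$$

where $p^2-E_K$ and $E_K-E_U$ are bounded. Thus $|\tau_{1,2}|\le C|d|/(\nu^2+p^4)$. The sum over $\nu$ is at most $C|d|(p^{-2}+Tp^{-4})$, which is integrable since $d\in L^2$ and $|d|\le Cp^2$. We may therefore differentiate Eq. (12) term by term. This proves the following statement.

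**Theorem 2.** *For every $T\ge0$, the function $\Phi$ is analytic near $[0,1]$ and*

$$\Phi''(x)=-\frac T2\sum_\nu\int\frac{d^3p}{(2\pi)^3}\sum_{k=1,2}\frac{\tau_k^2}{(1+x\tau_k)^2}. \tag{13}$$

*Hence $\Phi$ is strictly concave, unless $J(x)=K(x)$ for all $x$, in which case $\Phi\equiv0$.*

For a contact interaction, $d(0)=0$ forces $d\equiv0$. The effects described below are thus due to the finite range.

## 5. Stability and phase diagram

Let $J\not\equiv K$ and $\eta\ge0$. By Eqs. (7) and (8), the magnetization minimizes $f(m)-\eta m$ on $[0,1]$, where

$$f(m)=\tfrac12cm^2+\Phi(m^2).$$

Define

$$c_*=-2\Phi(1),\qquad c_t=-2\Phi'(1)-4\Phi''(1), \tag{14}$$

so that $f(1)=(c-c_*)/2$ and $f''(1)=c-c_t$. Strict concavity and $\Phi(0)=0$ give $\Phi'(1)<\Phi(1)<\Phi'(0)$. In particular, $c_*<c_t$.

**Theorem 3.** *For every $T\ge0$ the following holds.*

*(a) At $\eta=0$, $m=1$ for $c<c_*$ and $m=0$ for $c>c_*$. No partially magnetized state is a minimizer, even at $c=c_*$.*

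*(b) For $c\le c_*$ and $\eta>0$, $m=1$.*

*(c) For $c_*<c<c_t$ there are $\eta_s>0$ and $m_1\in(0,1)$ such that $m\le m_1$ for $\eta<\eta_s$ and $m=1$ for $\eta>\eta_s$. The P–F transition is of first order.*

*(d) Suppose also that*

$$|d|\le\tfrac38\min(E_K,E_U)\quad\text{for all }p. \tag{15}$$

*Then there are no other jumps. For $c\ge c_t$ the magnetization saturates continuously at $\eta_s=c+2\Phi'(1)$. The first-order line runs from $(c,\eta)=(c_*,0)$ to the tricritical point $(c_t,-4\Phi''(1))$.*

Condition (15) holds in case 1 of Sec. 2 for small $\delta$, since there $|d|\le C\delta p^2$ while $\epsilon$ is independent of $\delta$. We prove the four parts in turn.

**Quadrupolar and ferromagnetic phases.** The function $f$ is strictly concave in $m^2$, so its minimum is attained only at $m=0$ or $m=1$. This gives (a). For $c\le c_*$ we have $f(m)\ge f(1)$, which gives (b). Both states are strict local minima of $f$ in the interval $-2\Phi'(0)<c<-2\Phi'(1)$, which contains $c_*$. They are separated by a barrier that is absent for a contact interaction.

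**First-order transition.** Let $c_*<c<c_t$ and

$$\Sigma(m)=\frac{f(1)-f(m)}{1-m},\qquad\Sigma(1)=f'(1).$$

The state $m=1$ is a minimizer exactly when $\eta\ge\eta_s\equiv\max\Sigma$. We have $\Sigma(0)=\Sigma'(0)=f(1)>0$ and $\Sigma'(1)=f''(1)/2<0$. Hence $\eta_s>0$, and the maximum is attained at some $m_1\in(0,1)$. At $\eta=\eta_s$ both $m_1$ and $1$ are minimizers. Minimizers are nondecreasing in $\eta$, which proves (c).

**Paramagnetic phase and tricritical point.** Under condition (15) we have $E_J\ge E_K/4$, so $\tau_1\le9/16$. The two factors of $1+\tau_2$ are bounded by $7/4$ and $1$ if $d\ge0$, and by $1$ and $4$ if $d<0$. Thus $\tau_2\le3$. Since

$$\frac{\partial^3}{\partial m^3}\ln(1+\tau m^2)=-\frac{4\tau^2m\,(3-\tau m^2)}{(1+\tau m^2)^3},$$

we obtain $f'''<0$ on $(0,1]$.

For $c_*<c<c_t$, the point $m_1$ is a local minimum of $f-\eta_sm$, so $f''(m_1)\ge0$. Therefore $f''>0$ on $[0,m_1)$, and for $\eta<\eta_s$ the magnetization is the continuous solution of $f'(m)=\eta$. For $c\ge c_t$ we have $f''>0$ on $[0,1)$, and $m$ reaches $1$ continuously at $\eta=f'(1)$.

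At $c=c_*$ the only maximum point of $\Sigma$ is $m=0$, where $\Sigma=0$. At $c=c_t$ it is $m=1$, where $\Sigma=-4\Phi''(1)$. By continuity these are the endpoints of the first-order line, which completes the proof of (d).

The jump thus tends to $1$ as $c\downarrow c_*$. Expanding $f$ about $m=1$ gives the behaviour at the other end:

$$1-m_1\simeq\frac{3(c_t-c)}{2|f'''(1)|}\quad(c\uparrow c_t),\qquad 1-m\simeq\left[\frac{2(\eta_s-\eta)}{|f'''(1)|}\right]^{1/2}\quad(c=c_t).$$

**Position of the boundary.** In the original variables, the zero-field boundary lies at $\hat J(0)-\hat K(0)=\lambda c_*$ to first order in $\lambda$. Eqs. (6), (10) and (11) give

$$c_*(T=0)=\int\frac{d^3p}{(2\pi)^3}\left[d+|p|\sqrt{E_U}-|p|\sqrt{E_U+2d}-\left(\sqrt{E_J}-\sqrt{E_K}\right)^2\right]. \tag{16}$$

This formula shows where the third potential enters. The potentials in the channels of total spin $0$, $1$ and $2$ are

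$$V_0=U-2J+\tfrac{10}3K,\qquad V_1=U-J-\tfrac53K,\qquad V_2=U+J+\tfrac13K.$$

The quantities $g_n$, $g_s$, $d$ and $E_U$ depend only on $V_0$ and $V_2$. A repulsive addition $\delta V_1\ge0$ therefore leaves Eq. (4) unchanged, but raises $E_K$ by $\frac12[\delta\hat V_1(0)-\delta\hat V_1(p)]\ge0$. At fixed $d$, the integrand of Eq. (16) increases with $E_K$. Thus repulsion in the odd channel enlarges the ferromagnetic region.

**Effect of temperature.** Write $E_J\simeq\alpha_Jp^2$ and $E_K\simeq\alpha_Kp^2$ at small $p$. Substitute $p=\sqrt T\,k$ in the thermal part of Eq. (6) and use dominated convergence. The phonon branches drop out, and we find

$$c_*(T)-c_*(0)=\frac{2\zeta(5/2)}{(4\pi)^{3/2}}\left[\alpha_K^{-3/2}+\Big(\frac{\alpha_J+\alpha_K}2\Big)^{-3/2}-2(\alpha_J\alpha_K)^{-3/4}\right]T^{5/2}+o(T^{5/2}). \tag{17}$$

For $\alpha_J>\alpha_K$ the bracket is positive, by the inequality of arithmetic and geometric means. For $\alpha_J<\alpha_K$ it is negative, since each of the first two terms is smaller than $(\alpha_J\alpha_K)^{-3/4}$. The first case occurs when $\int x^2(J-K)\,d^3x<0$. Then a quadrupolar gas with $c$ slightly above $c_*(0)$ becomes ferromagnetic on heating.

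## 6. Summary

We have derived from the many-body Hamiltonian the first two terms of the grand potential of a spin-1 Bose gas with finite-range interactions, in the thermodynamic limit and at any fixed temperature. Away from the line $\hat J(0)=\hat K(0)$, $h=0$, the magnetization is that of the contact model. Within a distance of order $\lambda$ from this line, the diagram is governed by the strictly concave function (12). The zero-field boundary is shifted and acquires a barrier, and the P–F transition becomes discontinuous. Under condition (15), the first-order line ends at a single tricritical point.

The jumps are established for the limit $\lambda\to0$ taken after $\mathcal V\to\infty$. At small fixed $\lambda$, this means that the magnetization changes by a finite amount within a field interval of width $o(\lambda)$. We have not proved a strict discontinuity at fixed $\lambda$. Long-range phase order is neither assumed nor proved.

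## Appendix A. Local estimate and examples of stable interactions

In the appendices, constants $C$ do not depend on $\lambda$ or on the volume. For a region $X$ we put

$$G_X=\mathcal T_X+\lambda\int_X\Big(\sum_i\chi(x_i-z)-\frac{n_0}\lambda\Big)^2dz,$$

where $\mathcal T_X$ is the quadratic form of the kinetic energy in $X$. Without a subscript, the region is the whole system.

**Lemma.** *Let $D(x,y)$ be a real symmetric kernel with $|D|\le1$ and $\int D(x,y)\,dy=0$. Suppose that $D=0$ unless $|x-y|\le1$ and $x\in X$. Let $X'$ be the set of points within distance $10$ of $X$. Then, for $\lambda\le1$ and each $t=t^a$,*

$$\pm\lambda\sum_{i<j}D(x_i,x_j)\,t_it_j\le C\,(G_{X'}+|X'|). \tag{A1}$$

*Proof.* Divide space into cubic cells $I$ of side between $1$ and $2$. For a function $\rho$, let $\rho_I$ be its mean over $I$ and $\tilde\rho_I=1_I(\rho-\rho_I)$. Since $D$ annihilates constants, its quadratic form is

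$$D(\rho,\rho)=\sum_{I,I'}\left[D(\tilde\rho_I,\tilde\rho_{I'})+2D(\tilde\rho_I,1_{I'})(\rho_{I'}-\rho_I)-\tfrac12D(1_I,1_{I'})(\rho_I-\rho_{I'})^2\right].$$

Only nearby cells meeting $X$ contribute. Each bracket has a bounded symmetric kernel that annihilates constants and is supported in $R\times R$, where $R$ is a cube of side $5$. It suffices to treat one such kernel, again called $D$.

Let $P$ project onto the functions constant in $R$. Let $N_R$ count the atoms in $R$, and $N_R^+$ those in the range of $P^\perp$. We have $P_1DP_1=P_2DP_2=0$. Expand $D$ in $P$ and $P^\perp$. By the Schwarz inequality, the terms with a factor $P^\perp$ on both sides are bounded by $C(P_1^\perp+P_2^\perp)$. They sum to at most $CN_RN_R^+$. The only other terms are $P_1^\perp P_2^\perp DP_1P_2$ and its adjoint. The former removes two atoms from the constant modes and creates a pair with a square-integrable wave function, so together they are bounded by $CN_R(N_R^++1)$. Using the Poincaré inequality $N_R^+\le C\mathcal T_R$, we obtain the two bounds

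$$\pm\lambda\sum_{i<j}D(x_i,x_j)t_it_j\le C\lambda N_R(\mathcal T_R+1),\qquad\pm\lambda\sum_{i<j}D(x_i,x_j)t_it_j\le C\lambda N_R^2.$$

Let $R'$ be the $\frac12$-neighbourhood of $R$ and $N_1=n_0|R'|/\lambda$. For $N_R\le2N_1$ we use the first bound. For $N_R>2N_1$ we use the second, together with $\lambda N_R^2\le4\lambda(N_R-N_1)^2\le CG_{R'}$. The last step follows from $\int_{R'}\sum_i\chi(x_i-z)\,dz\ge N_R$ and the Schwarz inequality. Summing over the cubes proves (A1). ∎

Average (A1) in the coherent state $\psi/\sqrt\lambda$, multiply by $\lambda$ and let $\lambda\to0$. This gives the classical version

$$|D(\rho^a,\rho^a)|\le C\,\mathcal G[\psi]. \tag{A2}$$

We now verify the examples of Sec. 2. In case 2, condition (A) is immediate. Condition (B) follows by dropping the nonnegative $J$ and $K$ terms and completing the square, with $n_0=\mu/u_0$.

In case 1, $V\ge u_0w/2$ for small $\delta$, which gives (A). For $a\ge1$ write $v_a=\hat v_a(0)w+D_a$. Then $D_a$ has zero integral and $|D_a|\le C\delta$. Put $\sigma=\chi*(\psi\psi^*)$, $n={\rm tr}\,\sigma$ and $\mathbf s={\rm tr}\,\mathbf S\sigma$. Eqs. (2) and (A2) yield

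$$\mathcal E\ge\int\left[|\nabla\psi|^2+\tfrac12g_nn^2+\tfrac12g_s\mathbf s^2-hs^z-\mu n-\hat K(0)(n^2-{\rm tr}\,\sigma^2)\right]-C\delta\,\mathcal G.$$

Minimize the four middle terms over $|\mathbf s|\le n$. The result is a $C^1$ function of $n$ with second derivative at least $g_n-|g_s|\ge u_0/2$. Its minimum is $e_0$, attained at some $n_0>0$ that stays bounded as $\delta\to0$. Hence it is at least $e_0+\frac14u_0(n-n_0)^2$.

Next, let $\sigma_{\max}$ be the largest eigenvalue of $\sigma(z)$, and let $\Theta(z)$ be the integral of $|\nabla\psi|^2$ over the unit ball centred at $z$. Testing $\sigma$ on the direction of the mean of $\psi$ in this ball, the Poincaré inequality gives $n-\sigma_{\max}\le C\Theta$. Therefore

$$0\le n^2-{\rm tr}\,\sigma^2\le2n\min(n,C\Theta)\le C\Theta+C(n-n_0)^2.$$

Since $|\hat K(0)|\le\delta$, condition (B) follows for small $\delta$, with $\epsilon$ independent of $\delta$.

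## Appendix B. Proof of the expansion of the thermodynamic potential

We use mirror symmetrization [16–18], localization in the number of excited atoms [13], anti-normal ordering of finitely many modes [19], and the $c$-number substitution of Ref. [20]. The lemma of Appendix A controls the localization error for potentials of either sign. Below, $N_+$ is the number of atoms with nonzero momentum. At $T=0$, free energies are to be read as lowest eigenvalues.

**Quadratic Hamiltonians.** For one mode with number operator $\hat n$ and any $\tau>0$, the Schwarz inequality gives

$$\pm(a^\dagger Ba^\dagger+{\rm h.c.})\le C\left[\tau\hat n+\tau^{-1}\|B\|^2(\hat n+1)\right]. \tag{B1}$$

Taking $\tau$ to be a small multiple of $p^2$, we see that at large $p$ the zero-point term in Eq. (6) lies between $-C\|B_p\|^2/p^2$ and $0$. By Parseval's identity, $\sum_p|\hat v_a(p)|^2$ is at most $C$ times the volume. Hence the modes $|p|>\kappa$ contribute $O(\kappa^{-2})$ per unit volume. The singularity at $p=0$ is at most logarithmic, by Eq. (5).

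It follows that the free energy density of $\mathcal H^{(2)}(\xi)$ tends to $F_T(\xi)$ uniformly on $\mathcal M$, both for periodic and for Neumann momenta. The same holds if the kinetic coefficient and the potentials are subject to perturbations that tend to zero, provided that $\mathcal Q_p\ge\frac14\epsilon p^2|b|^2$.

**Upper bound.** Fix $\xi\in\mathcal M$ and $\delta\in(0,1)$. Put the zero modes in the coherent state $\sqrt{\mathcal V/\lambda}\,\xi$. Put the other modes in the Gibbs state of $\mathcal H^{(2)}(\xi)+\delta N_+$, whose free energy we denote by $\Omega_\delta$. The variational principle gives $\delta\langle N_+\rangle\le\Omega_\delta-\Omega_0\le C\mathcal V$.

Terms of odd order in the nonzero modes have zero mean. In this Gaussian state, Wick's theorem gives $\langle N_R^2\rangle\le3\langle N_R\rangle(\langle N_R\rangle+1)$ for every cube $R$. By translation invariance and the finite range, the quartic term is therefore at most $C_\delta\lambda\mathcal V$. By (B1), the same bound holds for the quadratic terms containing $c$ and $\eta$. Thus

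$$\Omega/\mathcal V\le e_0/\lambda+e_1(\xi)+\Omega_\delta/\mathcal V+C_\delta\lambda.$$

Letting $\mathcal V\to\infty$, then $\lambda\to0$, then $\delta\to0$ proves the upper bound.

**Lower bound: division into boxes.** Divide the system into cubes $\Box$ of side $L\in[\ln\lambda^{-1},2\ln\lambda^{-1}]$. Every power of $L$ is then negligible compared with any negative power of $\lambda$. For $x,y\in\Box$, define

$$v^\Box(x,y)=\sum_{y'}v(x-y'),$$

where $y'$ runs over $y$ and its images under repeated reflection in the faces. For radial $v$, this kernel is diagonal in the Neumann cosine basis, with eigenvalues $\hat v(p)$, $p\in(\pi/L)\mathbb N_0^3$. Let $\mathcal H^\Box$, $G^\Box$, $\mathcal E^\Box$ and $\mathcal G^\Box$ be defined with these kernels and the Neumann kinetic energy.

The kernel $\sum_\Box1_\Box(x)v^\Box(x,y)1_\Box(y)-v(x-y)$ is bounded, has zero integral in $y$, and vanishes farther than $1$ from the faces. We apply (A1) to it and average over translations of the grid. A given point lies in $X'$ with probability at most $C/L$. It is farther than $1/2$ from all faces with probability at least $1/2$, so $G$ is at most twice the average of $\sum_\Box G^\Box$. Consequently,

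$$\mathcal H\ge\text{average of }\sum_\Box\tilde{\mathcal H}^\Box-\frac{C\mathcal V}L,\qquad\tilde{\mathcal H}^\Box=\mathcal H^\Box-\frac{C_1}LG^\Box.$$

The Gibbs variational principle gives $\Omega/\mathcal V\ge\tilde\Omega/L^3-C/L$, where $\tilde\Omega$ is the grand potential of one box. With $E_0=L^3e_0/\lambda$, it remains to show that

$$\tilde\Omega\ge E_0+L^3\min_{\mathcal M}(F_T+e_1)-o(L^3). \tag{B2}$$

We now work in one box and drop the superscript on $\tilde{\mathcal H}$. Reflecting a field $\psi$ to a periodic cube of side $2L$ multiplies $\mathcal E^\Box$ and $\mathcal G^\Box$ by $8$. Hence (B) implies, for small $\lambda$,

$$\tilde{\mathcal E}\equiv\mathcal E^\Box-\frac{C_1}L\mathcal G^\Box\ge L^3e_0+\frac\epsilon2\mathcal G^\Box. \tag{B3}$$

The operator $\tilde{\mathcal H}$ is the normal-ordered quantization of $\lambda^{-1}\tilde{\mathcal E}[\sqrt\lambda\,\psi]$, plus the terms with $c$ and $\eta$, plus the self-interaction $-C_1L^{-1}\lambda\sum_iw^\Box(x_i,x_i)$. We split its partition function into three parts.

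**Large particle numbers.** Mirror symmetrization preserves both kinds of positivity in (A). In addition, $\sum_{i,j}w^\Box(x_i,x_j)\ge N^2/L^3$. The small terms $\lambda c\,w\,\mathbf S_1\cdot\mathbf S_2$ and $-2C_1w/L$ are absorbed pointwise by $\epsilon w/2$. Thus

$$\tilde{\mathcal H}\ge\tfrac12\mathcal T+\frac{\epsilon\lambda N^2}{4L^3}-CN-\frac{CL^3}\lambda.$$

For $N>N_{\max}=C_2L^3/\lambda$ with $C_2$ large, this exceeds $E_0+\lambda^{-1}+\frac12\mathcal T+N$. These sectors have free energy at least $E_0+\lambda^{-1}-CL^3$ and are negligible.

From now on $N\le N_{\max}$. The self-interaction is then $O(L^2)$, and we omit it.

**A rough bound.** We claim that for every fixed $k\ge1$ and small $\lambda$,

$$\tilde{\mathcal H}\ge E_0+\tfrac14\epsilon\mathcal T-\lambda^{-1}L^{-k}. \tag{B4}$$

The terms with $c$ and $\eta$ are $O(L^6)$. Let $\Pi$ project onto the $M\le C(\kappa L)^3$ modes with $|p|\le\kappa$. For a bounded pair operator $W$ and $\delta\le1$,

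$$\pm(W-\Pi_1\Pi_2W\Pi_1\Pi_2)\le C\left[\delta+\delta^{-1}(\Pi_1^\perp+\Pi_2^\perp)\right].$$

Take $\delta=L^{-k-7}$ and $\kappa=L^{k+6}$. Restricting the interaction to the low modes then costs at most

$$C\lambda\left(\delta N^2+\delta^{-1}\kappa^{-2}N\mathcal T_{\rm high}\right)\le C\lambda^{-1}L^{-k-1}+CL^{-k-2}\mathcal T_{\rm high}.$$

After subtracting $\epsilon\mathcal T/4$, the remaining high-mode terms are nonnegative. The low-mode terms form the normal-ordered quantization of a polynomial that is at least $E_0$, by (B3). The anti-normal-ordered quantization of this polynomial is an average of coherent-state projections, so it is also at least $E_0$. The two orderings differ by contractions of size at most $C[M\kappa^2+\lambda M(N+M)]$, which is bounded by a power of $L$. This proves (B4).

**Many excited atoms.** The Łojasiewicz inequality [21] for the polynomial $e-e_0$ provides an integer $r\ge1$ such that $e-e_0\ge C^{-1}{\rm dist}(\xi,\mathcal M)^r$ on bounded sets. Fix $k=3r+10$ and $\mathcal N=\lambda^{-1}L^{-k}$.

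Choose smooth functions $\theta_1,\theta_2$ of $N_+/\mathcal N$ with $\theta_1^2+\theta_2^2=1$, such that $\theta_1=1$ for $N_+\le\mathcal N/2$ and $\theta_1=0$ for $N_+\ge\mathcal N$. We have

$$\tilde{\mathcal H}=\sum_{i=1,2}\left(\theta_i\tilde{\mathcal H}\theta_i+\tfrac12[\theta_i,[\theta_i,\tilde{\mathcal H}]]\right).$$

Only the interaction changes $N_+$, and by at most $2$. The double commutators therefore have norm at most $C\lambda N_{\max}^2/\mathcal N^2\le1$. By the min–max principle, it suffices to bound the partition functions of $\tilde{\mathcal H}$ restricted to $N_+\ge\mathcal N/2$ and to $N_+\le\mathcal N$, and to add them.

On the first subspace, $\mathcal T\ge\pi^2N_+/L^2\ge\lambda^{-1}L^{-k-2}$. Eq. (B4) with exponent $k+3$ gives $\tilde{\mathcal H}\ge E_0+\frac18\epsilon\mathcal T+\lambda^{-1/2}$. The free energy of $\frac18\epsilon\mathcal T$ with $N\le N_{\max}$ is at least $-CL^3$. This part is negligible too.

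**Few excited atoms.** Let $N_+\le\mathcal N$. Terms with exactly one nonzero-mode operator vanish, because constants are eigenfunctions of the kernels $v_a^\Box$. By the Schwarz inequality, the terms with three or four such operators are bounded by $C\lambda(\delta NN_++\delta^{-1}N_+^2)$ for $\delta\le1$. With $\delta=(\mathcal N/N_{\max})^{1/2}$, this is at most

$$CL^{(3-k)/2}N_+\le\mathcal T/L.$$

We replace these terms by $-\mathcal T/L$ and then drop the constraint $N\le N_{\max}$, which can only increase the partition function.

Write the resulting operator as $\pi^{-3}\int d^6z\,|z\rangle\langle z|\otimes\mathbb H$, where $|z\rangle$ are coherent states of the three zero modes and $z=\sqrt{L^3/\lambda}\,\xi$. The Berezin–Lieb inequality [20] bounds its partition function by

$$\Big(\frac{L^3}{\pi\lambda}\Big)^3\int d^6\xi\ {\rm Tr}\,e^{-\mathbb H(\xi)/T}. \tag{B5}$$

At $T=0$, the corresponding statement is that the operator is bounded below by the infimum of $\mathbb H(\xi)$ over $\xi$.

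Let $\tilde e$ and $\tilde{\mathcal H}^{(2)}$ be the uniform energy density and the quadratic Hamiltonian belonging to $\tilde{\mathcal E}$. Reordering the zero-mode operators produces errors of order $(1+|\xi|^2)(1+\lambda N_+)$. By (B1), the quadratic terms containing $c$ and $\eta$ are bounded by $C\lambda(1+|\xi|^2)(N_++L^3)$. Since $\lambda N_+\le1$,

$$\mathbb H(\xi)\ge\frac{L^3}\lambda\tilde e(\xi)+L^3e_1(\xi)+\tilde{\mathcal H}^{(2)}(\xi)-\frac{\mathcal T}L-C(1+|\xi|^2).$$

Condition (B) for constant fields gives $\tilde e-e_0\ge\frac12(e-e_0)\ge\frac\epsilon2(|\xi|^2-n_0)^2$. Eq. (B1) and Parseval's identity give

$$\pm\left[\tilde{\mathcal H}^{(2)}(\xi)-\tilde{\mathcal H}^{(2)}(\xi')\right]\le C|\xi-\xi'|\,(|\xi|+|\xi'|)\,(N_++L^3). \tag{B6}$$

If ${\rm dist}(\xi,\mathcal M)>L^{-3}$, then $\tilde e-e_0\ge C^{-1}L^{-3r}(1+|\xi|^4)$. Using (B6) with $\xi'=0$ and $N_+\le\lambda^{-1}L^{-3r-10}$, we obtain

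$$\mathbb H(\xi)\ge E_0+\tfrac12\mathcal T+\lambda^{-1/2}(1+|\xi|^4).$$

The contribution of this region to (B5) is negligible.

If ${\rm dist}(\xi,\mathcal M)\le L^{-3}$, let $\xi'$ be a nearest point of $\mathcal M$. Eq. (B6) and $N_+\le L^2\mathcal T$ yield

$$\mathbb H(\xi)\ge E_0+L^3e_1(\xi')+\tilde{\mathcal H}^{(2)}(\xi')-C\mathcal T/L-C.$$

We now drop the constraint on $N_+$. The quadratic operator on the right differs from $\mathcal H^{(2)}(\xi')$ by $O(1/L)$ changes of the kinetic coefficient and the potentials. By (B3), it satisfies Eq. (5) with $\epsilon/4$ in place of $\epsilon$. Its free energy is therefore $L^3F_T(\xi')+o(L^3)$, uniformly in $\xi'$.

Finally, this region of $\xi$ is bounded, and the prefactor in (B5) changes the free energy by $O(\ln(L^3/\lambda))=O(L)$. This proves (B2) and Theorem 1. ∎
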